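# The oriented swap process via shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Angel, Holroyd and Romik on the limiting particle trajectories of the oriented swap process. The permutation at a given time is encoded by the lengths of shortest paths that avoid the rings of the Poisson clocks. Beyond elementary probability, the proof uses two textbook facts: Bernoulli measures are stationary for the exclusion process, and Poisson processes satisfy the Poincaré inequality. No hydrodynamic limit or theorem on second-class particles is assumed. The limiting configurations and finishing times follow as well.

## 1. Introduction

View a permutation $\sigma$ of $\{1,\dots,n\}$ as a row of particles, with $\sigma(i)$ the label in position $i$. The *oriented swap process* $(\eta^n_t)_{t\ge0}$ starts from the identity. Each pair of adjacent positions carries an independent Poisson clock of rate 1, and a ring puts the two labels there into decreasing order. The process ends at $\mathrm{rev}=(n,\dots,1)$. The *scaled trajectory* of particle $k$ is
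$$T_k(s):=(\eta^n_{sn})^{-1}(k)/n,\qquad s\ge0 .$$
For $y\in[0,1]$, put
$$L_y^-(s):=y+s-2\sqrt{sy},\qquad L_y^+(s):=y-s+2\sqrt{s(1-y)},\qquad \gamma_y:=1+2\sqrt{y(1-y)} .$$
When $a\le c$, we write $a\vee b\wedge c$ for the point of $[a,c]$ nearest to $b$. Our purpose is to give a simple proof of the following theorem of Angel, Holroyd and Romik [1, Theorem 1.1].

**Theorem 1.1 (Trajectories).** *Suppose that $k/n\to y\in[0,1]$ as $n\to\infty$. Let $U$ be uniform on $[-1,1]$, and set*
$$\phi_y(s):=\begin{cases}L_y^-(s)\vee(y+Us)\wedge L_y^+(s),& s<\gamma_y,\\ 1-y,& s\ge\gamma_y.\end{cases}$$
*Then $T_k\Longrightarrow\phi_y$, in the sense of convergence in distribution for the uniform topology on functions $[0,\infty)\to\mathbb R$.*

Two further results of [1], Theorems 1.2 and 1.5 there, come at little extra cost. Let $\mu^n_s$ be the measure with mass $1/n$ at each point $(i/n,\eta^n_{sn}(i)/n)$, and let $\beta^n(k)$ be the time at which particle $k$ last moves.

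**Theorem 1.2 (Configurations).** *For each $s>0$, the measure $\mu_s^n$ converges weakly, in probability, to the law $\kappa_s$ of $(Y,\phi_Y(s))$, where $Y$ is uniform on $[0,1]$ and independent of $U$.*

**Theorem 1.3 (Finishing times).** *We have $\max_k|\beta^n(k)/n-\gamma_{k/n}|\to0$ in probability. In particular, $\mathrm{rev}$ is reached at time $(2+o(1))n$.*

*Remarks on the proofs.* The proof of Theorem 1.1 in [1] imports two substantial results on the totally asymmetric simple exclusion process (TASEP). These are Rost's hydrodynamic limit [13] and the theorem of Mountford and Guiol [11], extending Ferrari and Kipnis [7], on the speed of a second-class particle. It transfers them to a finite interval through commutation relations for cut-off, push-back and jump operators, and a case analysis of how the operators move a second-class particle. Tian [16] takes the same route on the half-line.

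Here everything is read from one shortest-path distance, through three observations.

1. On a finite interval, a path either ignores the two ends or waits at one of them. This replaces the operators and produces the curves $L^\pm_y$.
2. An extra ring matters only if it falls on a shortest path. This bounds the variance, and convex duality then gives the limit shape.
3. A particle cannot cross a shortest path from left to right and then end up to its left. This makes trajectories straight away from the ends.

The parts of the two imported theorems that we need are proved along the way. The proof of Theorem 1.1 occupies Sections 2–4, and it treats $y=0$ and $y=1$ together with all other values.

*Remarks on earlier work.* The ingredients have precedents, and our contribution is the short route through them. The distance is the *Poisson-avoiding metric* of Dauvergne and Zhang [3, 4]. Lemma 2.1 is Seppäläinen's variational formula [14], proved with a backwards path as in [2]. The composition rule (2) corresponds to the min-plus formula for Demazure products of Tiskin and Pflueger (see [12]), which Defant [5] used to study limits of permutations. The coupling of the finite and infinite processes comes from [1], and Lemma 2.3 is equivalent to Lemma 3.3 there.

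The variance argument goes back to Kesten [8] in first-passage percolation. Duality with stationary processes, and the location of second-class particles through minimizers, are ideas from [14] and [15] respectively; the latter also underlies [11]. Identity (7) is the observation of Ferrari and Kipnis [7]. A different self-contained proof of Rost's theorem appears in [6].

## 2. Shortest paths and exclusion processes

Give each $\ell\in\mathbb Z$ an independent rate-1 Poisson clock, whose rings put the labels in positions $\ell$ and $\ell+1$ into decreasing order. Almost surely no two rings are simultaneous, and for every $t$ there are clocks arbitrarily far to the left and right that are silent during $(0,t]$. These cut $\mathbb Z$ into finite blocks, so the dynamics are well defined. Starting from the identity on $\mathbb Z$, we obtain the *infinite process* $\zeta_t$. Using only the clocks $1,\dots,n-1$, we obtain $\eta^n_t$, extended by the identity outside $[1,n]$.

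Let $0\le r<t$. A *path* from $(k,r)$ to $(\ell,t)$ consists of times $r=t_0<\dots<t_m=t$ and sites $z_1,\dots,z_m\in\mathbb Z$ such that clock $z_i$ is silent during $(t_{i-1},t_i]$. We say that the path *waits* at $z_i$ during this interval. Its *length* is
$$\sum_{i=0}^m|z_{i+1}-z_i|,\qquad\text{where } z_0:=k,\quad z_{m+1}:=\ell .$$
Let $h_{r,t}(k,\ell)$ be the least length of such a path, and write $h_t:=h_{0,t}$. Define $h^n_t$ in the same way, with all clocks other than $1,\dots,n-1$ switched off.

The distance $h_{r,t}(k,\ell)$ is 1-Lipschitz in each of $k$ and $\ell$. Its law depends only on $t-r$ and $|k-\ell|$. A path can dodge a ring at a cost of 2 by a brief visit to a neighboring site. Hence, if $N_t$ is the number of rings of clock $0$ up to time $t$,
$$|\ell|\le h_t(0,\ell)\le|\ell|+2N_t. \tag{1}$$
Cutting and joining paths at time $r\in(0,t)$ gives
$$h_t(k,\ell)=\min_z\,[h_r(k,z)+h_{r,t}(z,\ell)]. \tag{2}$$
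In particular, $h_t$ is nondecreasing in $t$.

A *height function* is a function $w:\mathbb Z\to\mathbb Z$ with increments $\pm1$. Let it evolve by the rule that a ring of clock $\ell$ replaces $w(\ell)$ by
$$1+\min\{w(\ell-1),w(\ell+1)\}.$$
Equivalently, the ring puts the two increments adjacent to $\ell$ into decreasing order. If we call $\ell$ occupied when $w(\ell)-w(\ell-1)=-1$, this is the TASEP, and $w(\ell)$ rises by 2 at each jump from $\ell$ to $\ell+1$.

**Lemma 2.1.** *For any initial height function $w_0$,*
$$w_t(\ell)=\min_z\,[w_0(z)+h_t(z,\ell)].$$
*If only the clocks $1,\dots,n-1$ are used, the same holds with $h^n_t$.*

*Proof.* Along a path, $w$ is constant during each wait and changes by 1 with each unit step. This gives "$\le$".

For the reverse inequality, go backwards in time from $(\ell,t)$. Whenever the clock at the current site rings, step to a neighbor where $w$ is smaller by 1; the update rule provides one. We never pass a silent clock, so we reach time $0$ after finitely many steps, at some site $z$. The resulting path has length $w_t(\ell)-w_0(z)$. ∎

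**Lemma 2.2.** *We have*
$$h_t(k,\ell)=\#\{i\le \ell:\zeta_t(i)>k\}+\#\{i>\ell:\zeta_t(i)\le k\}, \tag{3}$$
*and consequently*
$$h_t(k-1,\ell)-h_t(k,\ell)=\begin{cases}+1,&\zeta_t^{-1}(k)\le \ell,\\-1,&\zeta_t^{-1}(k)>\ell.\end{cases} \tag{4}$$
*Both identities also hold with $h^n_t$ and $\eta^n_t$ in place of $h_t$ and $\zeta_t$.*

*Proof.* As a function of $\ell$, the right side of (3) is a height function whose occupied sites are those holding labels at most $k$. It starts from $|\ell-k|$. A ring of clock $\ell$ can change it only at $\ell$, and leaves the two adjacent increments in decreasing order. By Lemma 2.1 it equals $\min_z[|z-k|+h_t(z,\ell)]=h_t(k,\ell)$. Subtraction gives (4). ∎

**Lemma 2.3.** *For $0\le k,\ell\le n$,*
$$h^n_t(k,\ell)=\min\{h_t(k,\ell),\ k+\ell,\ 2n-k-\ell\}. \tag{5}$$

*Proof.* Switching off clocks only allows more paths, among them the two that spend the whole time waiting at $0$ or at $n$. This gives "$\le$".

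Conversely, a path for $h^n_t$ that waits only in $[1,n-1]$ is also a path for $h_t$. Any other path visits $(-\infty,0]$ or $[n,\infty)$, and so has length at least $k+\ell$ or $2n-k-\ell$, respectively. ∎

## 3. The hydrodynamic limit

We quote two facts.

* **Stationarity** [10, Theorem VIII.2.1]. For each $\rho\in[0,1]$, the product Bernoulli($\rho$) measure on $\{0,1\}^{\mathbb Z}$ is stationary for the TASEP.
* **The Poincaré inequality** [9, Theorem 18.7]. If $F$ is a square-integrable function of a Poisson process $\Pi$ with $\sigma$-finite intensity $\lambda$, then
$$\operatorname{Var}F\le\mathbb E\int\big(F(\Pi+\delta_p)-F(\Pi)\big)^2\,\lambda(dp).$$

**Lemma 3.1.** *We have $\operatorname{Var}h_t(k,\ell)\le4t$.*

*Proof.* Square integrability follows from (1). Fix a shortest path. An extra ring cannot decrease the distance, and leaves it unchanged unless it falls on one of the waits of this path. In that case, dodging it costs at most 2. The waits have total duration $t$, so the integral in the Poincaré inequality is at most $4t$. ∎

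Let $X_t:=\zeta_t^{-1}(0)$, and for $s>0$ define
$$g(s,u):=\max_{|a|\le1}\Big[au+\frac s2(1-a^2)\Big]=\begin{cases}\dfrac{s^2+u^2}{2s},&|u|\le s,\\[1mm] |u|,&|u|\ge s.\end{cases} \tag{6}$$
The maximum is attained only at $a=(-1)\vee(u/s)\wedge1$.

**Proposition 3.2.** *For fixed $0\le r<s$,*
$$n^{-1}h_{rn,sn}(\lfloor yn\rfloor,\lfloor xn\rfloor)\to g(s-r,x-y)$$
*in probability, uniformly for $(x,y)$ in compact sets. Moreover, $X_t/t\Longrightarrow U$ as $t\to\infty$.*

*Proof.* Let $m_t(\ell):=\mathbb E h_t(0,\ell)$, interpolated linearly, and let $f_t(u):=m_t(tu)/t$. Take expectations in (4) with $k=0$. By translation invariance,
$$m_t(\ell+1)-m_t(\ell)=2\,\mathbb P(X_t\le \ell)-1. \tag{7}$$
Thus $f_t$ is convex and 1-Lipschitz, with right derivative $2\mathbb P(X_t\le ut)-1$. By (1), $|u|\le f_t(u)\le|u|+2$.

It suffices to show that $f_t\to g(1,\cdot)$. Indeed, Lemma 3.1 and Chebyshev's inequality then give the first claim at each $(x,y)$, and the Lipschitz property makes it uniform. Also, the one-sided derivatives of convergent convex functions converge wherever the limit is differentiable. So $2\mathbb P(X_t\le ut)-1\to u$ for $|u|<1$, which is the second claim.

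By the Arzelà–Ascoli theorem, we may pass to a sequence $t\to\infty$ along which $f_t$ converges locally uniformly to some $f$. We must identify $f$. Fix $a\in(-1,1)$. Independently of the clocks, let $w_0$ be a height function with $w_0(0)=0$ and i.i.d. increments of mean $-a$. By stationarity, jumps from $0$ to $1$ occur at mean rate $\frac{1+a}2\cdot\frac{1-a}2$, so
$$\mathbb E w_t(0)=\frac t2(1-a^2).$$

On the other hand, Lemma 2.1 gives $w_t(0)=\min_z[w_0(z)+h_t(z,0)]$. At $z=\lfloor ut\rfloor$, the bracket divided by $t$ converges in probability to $f(u)-au$, locally uniformly in $u$. This follows from the law of large numbers for $w_0$, Lemma 3.1 and the Lipschitz property.

Distant $z$ do not matter. The bracket is at least $w_0(z)+|z|$, which almost surely exceeds $(1-|a|)|z|/2$ for all large $|z|$, whereas at $z=0$ it is at most $2N_t$. Hence $w_t(0)/t\to\min_u[f(u)-au]$ in probability. Since $0\le w_t(0)\le2N_t$, uniform integrability lets us take expectations:
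$$\min_u\,[f(u)-au]=\frac{1-a^2}2\qquad\text{for all } |a|<1 .$$

The convex function $f$ is the supremum of its affine minorants, whose slopes lie in $[-1,1]$. Slopes in $(-1,1)$ suffice: as $f\ge0$, a minorant remains one when multiplied by $1-\varepsilon$. Therefore
$$f(u)=\sup_{|a|<1}\Big[au+\frac{1-a^2}2\Big]=g(1,u). \qquad ∎$$

## 4. Particle trajectories

We first show that a particle of the infinite process keeps its speed.

**Lemma 4.1.** *For fixed $0<r<s$, we have $\dfrac{X_{rn}}{rn}-\dfrac{X_{sn}}{sn}\to0$ in probability.*

*Proof.* Fix $a\in(-1,1)$ and put $\ell=\lfloor asn\rfloor$. By (2), we can choose $Z$ with
$$h_{sn}(0,\ell)=h_{rn}(0,Z)+h_{rn,sn}(Z,\ell).$$
Inserting this $a$ into (6) for both terms shows that
$$g(r,u)+g(s-r,as-u)\ge g(s,as),$$
with equality only at $u=ar$. Since $|Z|\le h_{sn}(0,\ell)$, Proposition 3.2 implies that $Z/n\to ar$ in probability.

Now use the same $Z$ in (2) with starting point $-1$, and subtract:
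$$h_{sn}(-1,\ell)-h_{sn}(0,\ell)\le h_{rn}(-1,Z)-h_{rn}(0,Z).$$
By (4), this says that $X_{sn}\le\ell$ implies $X_{rn}\le Z$. So any subsequential limit in law $(V,V')$ of $(X_{rn}/(rn),\,X_{sn}/(sn))$ satisfies $\mathbb P(V'<a<V)=0$. Both variables are uniform on $[-1,1]$ by Proposition 3.2. Letting $a$ range over the rationals gives $V\le V'$ almost surely. As the laws are equal, $V=V'$. ∎

We also need a crude speed bound. At any moment a given particle can be moved by one clock to the right and by one clock to the left. The rings of each kind form a Poisson process of rate 1. So for any $k=k(n)$ and $\varepsilon>0$, with high probability (that is, with probability tending to 1),
$$|T_k(s)-T_k(s')|\le|s-s'|+\varepsilon\qquad\text{for all }s,s'\in[0,3]. \tag{8}$$

*Proof of Theorem 1.1.* We drop the subscript $y$ from $L^\pm$ and $\gamma$. Let $U_n$ be the point of $[-1,1]$ nearest to $(\zeta_n^{-1}(k)-k)/n$. By translation invariance, Proposition 3.2 and Lemma 4.1, we have $U_n\Longrightarrow U$ and, for each $s$,
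$$\zeta_{sn}^{-1}(k)/n-(y+U_ns)\to0\quad\text{in probability.} \tag{9}$$
Define $\psi_n$ by the formula for $\phi_y$, with $U_n$ in place of $U$. Since $\sqrt\gamma=\sqrt y+\sqrt{1-y}$,
$$L^+(s)-L^-(s)=2\sqrt s\,(\sqrt\gamma-\sqrt s),\qquad L^\pm(\gamma)=1-y .$$
That formula is therefore jointly continuous in $(U,s)$, and it is constant for $s\ge2$. Hence the $\psi_n$ are equicontinuous and $\psi_n\Longrightarrow\phi_y$. We shall prove that $\sup_s|T_k(s)-\psi_n(s)|\to0$ in probability.

*Step 1: a fixed time.* Fix $s\in(0,3]$, and let $J:=(y-s,y+s)\cap(0,1)$. By (8), the distance from $T_k(s)$ to $J$ tends to $0$ in probability. Also $\psi_n(s)\in\bar J$, because $0\le L^-\le y+s$, $\ y-s\le L^+\le1$ and $\gamma\ge1$.

We claim that for each $x\in J$ other than $L^-(s)$, $L^+(s)$ and $1-y$, with high probability
$$T_k(s)\le x\iff\psi_n(s)\le x. \tag{10}$$
Applying this to a fine finite set of values of $x$ will give $T_k(s)-\psi_n(s)\to0$ in probability.

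Put $\ell=\lfloor xn\rfloor$. By (4), $T_k(s)\le x$ exactly when $h^n_{sn}(k-1,\ell)-h^n_{sn}(k,\ell)=1$. For both of these distances, the three terms of (5), divided by $n$, converge in probability to
$$G:=\frac{s^2+(x-y)^2}{2s},\qquad A:=x+y,\qquad B:=2-x-y .$$
If one of these numbers is strictly the smallest, then with high probability the corresponding term gives both distances. Thus, with high probability:

* if $A$ is smallest, then $T_k(s)>x$;
* if $B$ is smallest, then $T_k(s)\le x$;
* if $G$ is smallest, then $T_k(s)\le x\iff\zeta^{-1}_{sn}(k)\le xn\iff y+U_ns\le x$.

The last equivalence uses (9) and the fact that $U$ has no atoms.

To decide which number is smallest, note that
$$2s(G-A)=(s+y-x)^2-4sy,\qquad 2s(G-B)=(s+x-y)^2-4s(1-y).$$
Since $|x-y|<s$, it follows that $G-A$ has the sign of $L^--x$, and $G-B$ has the sign of $x-L^+$.

If $s<\gamma$, then $L^-<L^+$. The smallest number is $A$, $G$ or $B$ according as $x$ lies below, within or above $(L^-,L^+)$. If $s\ge\gamma$, then $L^+\le L^-$, so $G>\min\{A,B\}$. The smallest is then $A$ for $x<1-y$ and $B$ for $x>1-y$. In every case the three rules give (10).

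*Step 2: all times.* By (8) and the equicontinuity of the $\psi_n$, Step 1 implies uniform convergence on $[0,3]$.

Since $g(3,\cdot)\ge3/2$, with high probability $h_{3n}(j,\ell)\ge n$ for all $0\le j,\ell\le n$. On this event (5) reads $h^n_{3n}(j,\ell)=\min\{j+\ell,\,2n-j-\ell\}$, and (4) shows that $\eta^n_{3n}=\mathrm{rev}$. Then for all $s\ge3$ we have $T_k(s)=(n+1-k)/n$, which tends to $1-y=\psi_n(s)$. ∎

## 5. Configurations and finishing times

For $0\le k,\ell\le n$, the finite version of (3) can be written as
$$h^n_t(k,\ell)=k+\ell-2\,\#\{i\le\ell:\eta^n_t(i)\le k\}. \tag{11}$$

*Proof of Theorem 1.2.* By (11), (5) and Proposition 3.2, for $x,y\in[0,1]$,
$$\mu^n_s([0,x]\times[0,y])\to\tfrac12\big(x+y-\min\{g(s,x-y),\,x+y,\,2-x-y\}\big)$$
in probability. So $\mu^n_s$ converges in probability to a deterministic measure, which is invariant under exchanging the coordinates. The mean measure $\mathbb E\mu^n_s$ is the law of $(T_K(s),K/n)$, where $K=\lceil Yn\rceil$ and $Y$ is independent of the clocks. By Theorem 1.1 and bounded convergence, this tends to the law of $(\phi_Y(s),Y)$. Exchanging the coordinates completes the proof. ∎

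The explicit formula for $\kappa_s$ in [1] is obtained by conditioning on $Y=x$. If $s\ge\gamma_x$, the second coordinate equals $1-x$. Otherwise it has density $1/(2s)$ on $(x-s,x+s)\cap(L_x^-(s),L_x^+(s))$, and atoms of masses $(1-\sqrt{x/s})^+$ at $L_x^-(s)$ and $(1-\sqrt{(1-x)/s})^+$ at $L_x^+(s)$.

*Proof of Theorem 1.3.* This deduction follows [1]. For $0\le k\le n$, let $V_k$ be the first time at which particles $1,\dots,k$ fill the last $k$ positions; they fill them forever after. Particle $k$ has stopped for good exactly when the labels to its right are $1,\dots,k-1$. So $\beta^n(k)=V_{k-1}\vee V_k$. Since $V_0=V_n=0$, it is enough to show that $V_k/n-\gamma_{k/n}\to0$ in probability, uniformly over $1\le k<n$.

By (11) and (5),
$$V_k\le t\iff h_t(k,n-k)\ge n .$$
As $h_t$ is monotone in $t$, the convergence in Proposition 3.2 with $r=0$ is also uniform for $s\in[\frac12,3]$. By (6), $g(s,1-2y)>1$ when $s>\gamma_y$, and $g(s,1-2y)<1$ when $s<\gamma_y$ and $0<y<1$. Fix $\varepsilon\in(0,\frac12)$. By compactness, with high probability,
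$$V_k/n\le\gamma_{k/n}+\varepsilon\ \text{ for all }k,\qquad V_k/n\ge\gamma_{k/n}-\varepsilon\ \text{ for }\varepsilon\le k/n\le1-\varepsilon .$$

For the remaining $k\in[1,n-1]$ we have $\gamma_{k/n}\le1+2\sqrt\varepsilon$. By time $V_k$, either particle $1$ or particle $n$ has traveled at least $(1-\varepsilon)n-1$. Applying (8) to these two particles shows that, with high probability, $V_k/n\ge1-2\varepsilon$ for all such $k$. Now let $\varepsilon\to0$. ∎

## 6. Additional comments

1. *Symmetry.* The times $t_1,\dots,t_{m-1}$ of a path can be moved slightly so as to avoid rings at the sites involved. Reversing the clocks on $[0,t]$ therefore almost surely transposes the array $h^n_t(k,\ell)$, and it preserves the law of the clocks. By (11), $\eta^n_t$ has the same law as its inverse. This is Theorem 1.3 of [1].

2. *Results not reproved.* We have nothing to add to the integration in [1] that extracts the limiting inversion number from $\kappa_s$, or to the derivation there of Tracy–Widom fluctuations from Johansson's theorem. Lemma 4.1 gives convergence in probability rather than the almost sure convergence of [11], which Theorem 1.1 does not require.
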